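\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{examples}[equation]{Examples}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathsf{SL}_2}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\Deg}{\mathsf{Deg}}
\newcommand{\di}{\mathsf{di}}
\newcommand{\sys}{\mathsf{sys}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\ot}{\otimes}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bL}{\mathbf{L}}
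\newcommand{\hL}{\widehat{\mathbf{L}}}
\newcommand{\bX}{\mathbf{X}}

\begin{document}
\title{McKay Centralizer Algebras in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be any closed subgroup scheme of $\SL$ over an algebraically closed field $F$, and let $V=F^2$. We prove that the tower of centralizer algebras $\Z_k(G)=\End_G(V^{\ot k})$ is generated by the Temperley--Lieb generators and at most three further elements. For every $G$ we determine the levels at which a new generator is required, the level from which the tower is given by the Jones basic construction, and the dimension of each $\Z_k(G)$. The bound three is attained in every positive characteristic. This removes the hypothesis of complete reducibility from the structure theorem of Barnes, Benkart and Halverson.
\end{abstract}

\noindent\textbf{MSC Numbers (2020)}: 20G05 (primary), 05E10, 14E16, 20C20 (secondary)

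\section*{Introduction}

McKay \cite{McK} observed in 1980 that tensoring with $V=\mathbb C^2$ arranges the irreducible modules of a finite subgroup $G$ of $\mathsf{SU}_2$ into an affine Dynkin diagram. Barnes, Benkart and Halverson \cite{BBH} used this diagram to describe the algebras $\Z_k=\End_G(V^{\ot k})$, a subject that goes back to \cite{GHJ}. Their structure theorem \cite[Sec.~1.8]{BBH} says that $\Z_{k+1}$ is generated by $\Z_k$ and the Temperley--Lieb generator $\e_k$, except at one or two levels visible in the diagram, and that $\Z_{k+1}=\Z_k\e_k\Z_k$ once $k$ reaches the diameter of the diagram. They also computed $\dim\Z_k$. Their arguments rest on the complete reducibility of $V^{\ot k}$.

Here we drop that hypothesis. The field is arbitrary, and $G$ may be modular, infinite or non-reduced. The algebras $\Z_k$ are then usually not semisimple, and the Jones--Wenzl recursion used in \cite{BBH} is not available. Nevertheless the following statements hold (Theorems \ref{thm:table} and \ref{thm:main}).

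\begin{itemize}
\item The equality $\Z_{k+1}=\langle\Z_k,\e_k\rangle$ fails for at most three values of $k$, and these values are listed for every $G$. Over an algebraically closed field, three elements and the $\e_i$ generate the whole tower.
\item The equality $\Z_{k+1}=\Z_k\e_k\Z_k$ holds exactly when $k$ is at least an explicit number $\di(G)$.
\item The dimensions of the $\Z_k$ are determined by an explicit rational function $P_G(t)$.
\end{itemize}

For example, take $G=\SL(\mathbb F_q)$ in its defining characteristic, with $q$ odd. Then exactly one new generator is needed, it lies in $\Z_{3(q-1)/2}$, and $\di(G)=2q-2$. The binary dihedral group of order $4p$ in odd characteristic $p$ needs new generators in $\Z_2$, $\Z_p$ and $\Z_{p+1}$, one level more than over $\mathbb C$.

In characteristic zero, presentations and diagram calculi related to these towers appear in \cite{EG,Mo,DT,Re}, and their Poincar\'e series in \cite{Be}. In positive characteristic, Benson and Doty \cite{BD} give a range in which a finite linear group has the same centralizer as the algebraic group. Campbell, Shank and Wehlau \cite{CSW} treat the vector invariants of the cyclic group of order $p$ and of $\SL(\mathbb F_p)$. Restrictions of tilting modules to finite unipotent subgroups are studied by Coulembier and Flake \cite[Sec.~5]{CF} and by Sherman \cite{Sh}. For the small quantum group, an analogue of the first Frobenius kernel, an extension of the Temperley--Lieb category is given in \cite{BDM}. We know of no earlier determination of the exceptional levels for general $G$. We do not give defining relations for the $\Z_k$.

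The sections have the following content.
\begin{enumerate}
\item[(1)] Section 1 shows that generating the tower by multiplication is equivalent to generating all invariant tensors by tensor products and contractions. It then lists the subgroups of $\SL$ and states the main results.
\item[(2)] Section 2 treats the triangular subgroups, and Section 3 the dihedral ones.
\item[(3)] Section 4 treats the finite linear groups and the binary polyhedral groups.
\item[(4)] Section 5 treats preimages under the Frobenius map and a family peculiar to characteristic $2$.
\item[(5)] Section 6 records consequences and examples.
\end{enumerate}

\section{Centralizer Algebras and Invariant Tensors}

\subsection{$\SL$-modules}

Let $F$ be algebraically closed of characteristic $p\ge0$. \emph{Subgroup} always means closed subgroup scheme. Let $x,y$ be the standard basis of $V$, let $\omega$ be the alternating form with $\omega(x,y)=1$, and put $\Omega=x\ot y-y\ot x$. We abbreviate $V^{\ot n}$ to $V^n$.

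Let $B=U\rtimes\mu_\infty$ be the upper triangular subgroup. Here $\mu_\infty$ is the diagonal torus, and $b\in U\cong\mathbb G_a$ fixes $x$ and sends $y$ to $y+bx$. Let $\chi$ be the character of $B$ on $Fx$, so that weight $j$ means $\chi^j$. Let $\mu_m\subset\mu_\infty$ be the kernel of $\chi^m$. Thus $\mu_2$ is the center of $\SL$.

The letter $q$ denotes a power $p^r$, and $q=1$ if $p=0$. For $p>0$, let $\Fr:\SL\to\SL$ raise matrix entries to the $p$th power. Put $\Gamma_r=\ker\Fr^r$, and let $M^{[q]}$ be the pullback of a module $M$ along $\Fr^r$.

Write $\nabla(n)=\mathsf{Sym}^nV$, $\Delta(n)=\nabla(n)^*$, and $L(n)$ for the simple module of highest weight $n$. A \emph{tilting module} is a direct sum of summands of tensor powers of $V$. We use the following facts \cite{Do}, \cite[II.4, II.11, II.E]{Ja}.

\begin{itemize}
\item[(T1)] There is one indecomposable tilting module $T(n)$ of each highest weight $n\ge0$. It occurs once in $V^n$. Tilting modules are self-dual and are filtered by the $\nabla(n)$.
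\item[(T2)] For $T$ tilting, the weight $j$ part of $T^U$ has dimension $(T:\nabla(j))$. It consists of images of $x^{\ot j}$ under $\SL$-maps $V^j\to T$.
\item[(T3)] For $q=p^r>1$ and $0\le a<q$,
\[T(q-1+a+qj)\cong T(q-1+a)\ot T(j)^{[q]},\]
and $T(q-1+a)$ is the injective hull of $L(q-1-a)$ over $\Gamma_r$. For $n<p$, the module $T(n)$ is simple over $\Gamma_1$.
\item[(T4)] Let $\St_q=T(q-1)=\nabla(q-1)$ be the Steinberg module. The indecomposable summands of the modules $\St_q\ot V^j$ are the $T(n)$ with $n\ge q-1$, and $T(n)$ occurs for $j=n-q+1$.
\end{itemize}

\subsection{Systems of tensors}

Put $\Inv_n(G)=(V^n)^G$. Using $\omega$, we regard linear maps $V^i\to V^j$ as tensors of degree $i+j$. Then $\Z_k(G)=\Inv_{2k}(G)$.

A \emph{system} is a sequence $Y$ of subspaces $Y_n\subseteq V^n$ that contains $1$ and $\Omega$ and is closed under tensor products, permutations of factors and contractions with $\omega$. (Compare the tensor subalgebras of \cite{Sc}.) By the first fundamental theorem \cite{DP}, a system contains all $\SL$-invariants and is stable under all $\SL$-maps between tensor powers. It therefore makes sense to say that a vector in a tilting module, or a linear map between tilting modules, \emph{lies in} $Y$. Such maps are closed under composition, tensor product and transposition. A \emph{$Y$-summand} is a summand whose inclusion and projection lie in $Y$.

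Let $\sys(\mathcal S)$ be the smallest system containing $\mathcal S$. Two kinds of system will give lower bounds: the invariants of a subgroup, and the tensors all of whose torus weights are nonnegative.

\begin{definition}
Let $G$ be a subgroup of $\SL$.
\begin{itemize}
\item[(a)] $\Deg(G)$ is the set of $n$ such that $\Inv_n(G)\not\subseteq\sys(\Inv_{<n}(G))$.
\item[(b)] A set $\mathcal B$ of invariant tensors is a \emph{generating set} for $G$ if, for every $n$, the space $\Inv_n(G)$ lies in the system generated by the members of $\mathcal B$ of degree at most $n$.
\item[(c)] The \emph{diameter} $\di(G)$ is the least $d\ge0$ such that $V^{d+1}$, or equivalently $T(d+1)$, is a $G$-summand of a direct sum of copies of $V^0,\dots,V^d$. If there is no such $d$, then $\di(G)=\infty$.
\end{itemize}
\end{definition}

Every element of $\Deg(G)$ is the degree of a member of any generating set. The condition in (c) persists for larger $d$. It forces $G$ to be finite, since the matrix coefficients of the $V^n$ span $F[G]$.

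\begin{lemma}\label{lem:sys}
Let $Y\subseteq\Inv(G)$ be a system.
\begin{itemize}
\item[\rm(a)] If a bijective map between tilting modules lies in $Y$, then so does its inverse.
\item[\rm(b)] Suppose that $\Inv_{<n}(G)\subseteq Y$ and that $T(n)$ is a $Y$-summand of a tilting module with all weights less than $n$. Then $Y=\Inv(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By self-duality, the transpose of the map $\gamma$ gives a bijection $\gamma'$ in $Y$ in the opposite direction. The inverse of $\gamma'\gamma$ is a polynomial in $\gamma'\gamma$.

(b) The module $V^n$ is a $Y$-summand of a sum of copies of $V^0,\dots,V^{n-1}$. By induction the same is true of every $V^k$. Hence every invariant is a sum of images of elements of $\Inv_{<n}(G)$ under maps in $Y$.
\end{proof}

\subsection{The Jones basic construction}

Let $\e_i=1-(i\ \ i{+}1)$, and put $\e_0=0$. In positions $i,i+1$, the operator $\e_i$ is $u\ot v\mapsto\omega(u,v)\Omega$. We embed $\Z_k$ in $\Z_{k+1}$ by $a\mapsto a\ot1$. Since $\Z_k(G)=\Z_k(\mu_2G)$, nothing is lost by assuming $\mu_2\subseteq G$ when studying the tower. In that case there are no invariants of odd degree.

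\begin{prop}\label{prop:tower}
Assume $\mu_2\subseteq G$. Let $k\ge1$ and $\mathcal S\subseteq\Z_k$. The degree $2k$ component of $\sys(\Inv_{<2k}(G)\cup\mathcal S)$ is the algebra $\langle\Z_{k-1},\e_{k-1},\mathcal S\rangle$.
\end{prop}

\begin{proof}
The algebra clearly lies in the system. For the converse, let $\mathcal A_k$ be this algebra, let $\mathcal A_j=\Z_j$ for $j<k$, and let $\mathcal A_{j+1}=\mathcal A_j+\mathcal A_j\e_j\mathcal A_j$ for $j\ge k$. It suffices to show that the $\mathcal A_j\subseteq V^{2j}$ form a system.

Let $\tau_j$ be the partial trace over the last factor of $V^j$. For $a,a'\in\End(V^j)$,
\[\e_ja\e_j=\tau_j(a)\e_j,\qquad \tau_{j+1}(a)=2a,\qquad \tau_{j+1}(a\e_ja')=aa'.\]
By induction, each $\mathcal A_j$ is an algebra that contains the symmetric group $\mathfrak S_j$, and $\tau_j(\mathcal A_j)\subseteq\mathcal A_{j-1}$. Conjugation by permutations gives $\mathcal A_i\ot\mathcal A_j\subseteq\mathcal A_{i+j}$.

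Identify $u\ot v$ with the map $z\mapsto\omega(v,z)u$. The identity
\[\omega(u,v)z+\omega(v,z)u+\omega(z,u)v=0\]
shows that the flip of $V\ot V$ is the map $a\mapsto a-\mathsf{tr}(a)1$ on $\End(V)$. So exchanging the last input with the last output sends $a\in\mathcal A_j$ to $a-\tau_j(a)\ot1$, which is again in $\mathcal A_j$. This transposition and $\mathfrak S_j\times\mathfrak S_j$ generate $\mathfrak S_{2j}$. Thus $\mathcal A_j$ is stable under all permutations. Finally, every contraction is $\pm\tau_j$ up to permutations.
\end{proof}

\begin{prop}\label{prop:basic}
Assume $\mu_2\subseteq G$ and $k\ge1$. Then $\Z_{k+1}=\Z_k\e_k\Z_k$ if and only if $k\ge\di(G)$.
\end{prop}

\begin{proof}
Every $G$-map $V^{k-1}\to V^{k+1}$ has the form $(a\ot1)(1\ot\Omega)$ with $a\in\Z_k$, and dually for maps in the other direction. So $\Z_k\e_k\Z_k$ is spanned by the endomorphisms that factor through $V^{k-1}$. It equals $\Z_{k+1}$ exactly when $V^{k+1}$ is a summand of a sum of copies of $V^{k-1}$. This condition implies $k\ge\di(G)$.

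Conversely, let $k\ge\di(G)$. The action of $\mu_2$ shows that each indecomposable summand of $V^{k+1}$ occurs in some $V^j$ with $j\le k-1$ and $j\equiv k-1\pmod2$. For $j\ge1$, the module $V^j$ is a summand of $V^{j+2}$. It remains to consider $j=0$ with $k\ge3$. Any composite of $G$-maps $F\to V\ot V^k\to F$ is, up to sign, the trace of an element of $\Z_1$. So if $F$ is a summand of $V^{k+1}$, some $a\in\Z_1$ has $\omega((a\ot1)\Omega)=\mathsf{tr}(a)\ne0$. Then $F$ is a summand of $V^2$, and hence of $V^{k-1}$.
\end{proof}

\subsection{Poincar\'e series}

By unitriangularity there is a unique series $P_G(t)=\sum_n\phi_nt^n$ such that
\[\dim T^G=\sum_n(T:\nabla(n))\,\phi_n\qquad\text{for all tilting modules }T.\]
In characteristic zero this is the Molien series of $G$. In general it need not count polynomial invariants.

Suppose $G\subseteq G'$ and $P_G-P_{G'}$ has lowest term $ct^n$. Then $G$ and $G'$ have the same invariants in degrees below $n$, and $\Inv_n(G')$ has codimension $c$ in $\Inv_n(G)$. Since $P_{\SL}=1$, the lowest term of $P_G-1$ has degree $\min\Deg(G)$.

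\begin{lemma}\label{lem:count}
Let $G\subseteq G'$, and assume $T(n)^G=T(n)^{G'}$ for $n<q-1$. Assume also that
\[\dim(\St_q\ot T)^G-\dim(\St_q\ot T)^{G'}=\sum_n(T:\nabla(n))\,c_n\]
for all tilting modules $T$. Then
\[P_G-P_{G'}=\frac{t^{q-1}(1-t^2)}{1-t^{2q}}\sum_nc_nt^n.\]
\end{lemma}

\begin{proof}
Let $\sum\psi_jt^j$ be the right side. Then $\psi_j=0$ for $j<q-1$, and $\sum_{i=0}^{q-1}\psi_{n+q-1-2i}=c_n$. By the Clebsch--Gordan rule, the additive functions $M\mapsto\sum_j(M:\nabla(j))\psi_j$ and $M\mapsto\dim M^G-\dim M^{G'}$ agree on each $\St_q\ot T$. Both vanish on $T(n)$ for $n<q-1$. These modules together span the Grothendieck group.
\end{proof}

For a series $f$ we write
\[\Theta_q(f)=1+\frac{t^{2q-2}(1-t^2)}{1-t^{2q}}\,(f-1).\]

\subsection{Subgroups of $\SL$}

Put $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. We use the following names.

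\begin{itemize}
\item Type $\bA(q,m)$: a group $K\rtimes\mu_m$ with $K\subseteq U$ of order $q$ and $1\le m\le\infty$. We write $q=\infty$ if $K=U$.
\item $\bD(m)$: the group generated by $\mu_m$ and $w$, where $4\le m\le\infty$. A finite $m$ is even unless $p=2$.
\item $\mathbf T,\mathbf O$ (for $p\ne2,3$) and $\mathbf I$ (for $p\ne2,5$): the binary polyhedral groups.
\item $\bL(q)=\SL(\mathbb F_q)$, and the preimage $\hL(q)$ of $\mathsf{PGL}_2(\mathbb F_q)$ in $\SL$, for $q=p^r\ge2$.
\item Type $\bX(q,m)$, for $p=2$: a group $G\not\subseteq B$ such that $G\cap\Gamma_1=B\cap\Gamma_1$ and $\Fr(G\cap B)$ is of type $\bA(q,m)$.
\end{itemize}

The groups $\mathbf C_n$ and $\mathbf D_n$ of \cite{BBH} are $\bA(1,n)$ and $\bD(2n)$. The group $\hL(2)$ is conjugate to $\bD(6)$.

The subgroup schemes of $\SL$ were classified by Knop \cite{Kn}; see also \cite{GT} for characteristic $2$. We derive the form that we need from the classical list of finite subgroups.

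\begin{prop}\label{prop:list}
Every proper subgroup of $\SL$ is conjugate to $\Fr^{-s}(H)$, where $H$ is in the above list and $s\ge0$ \textup{(}with $s=0$ if $p=0$\textup{)}.
\end{prop}

\begin{proof}
If $\Gamma_1\subseteq G$, then $G=\Fr^{-1}(\Fr(G))$. A proper subgroup contains only finitely many $\Gamma_r$. So we may assume that $\mathfrak g=\mathsf{Lie}(G)$ is not $\mathfrak{sl}_2$.

A subgroup of $B$ is a semidirect product of its unipotent part and a diagonalizable group \cite[Ch.~16]{Mi}. It is therefore conjugate under $B(F)$ to a group of type $\bA$. Let $N$ be the normalizer of $\mu_\infty$. A subgroup of $N$ not contained in $\mu_\infty$ is conjugate to some $\langle\mu_m,w\rangle$. This group fixes a line if $m\le2$, and it is conjugate to $\bL(2)$ if $m=3$.

If $\mathfrak g=0$, then $G$ is an ordinary finite group. Up to conjugacy it lies in $B$ or $N$, or is one of $\mathbf T,\mathbf O,\mathbf I,\bL(q),\hL(q)$; see \cite[Thms.~B and C]{Fa}. So let $\mathfrak g\ne0$. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ we have
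\begin{equation}\label{eq:conj}
gEg^{-1}=\begin{pmatrix}-ac&a^2\\-c^2&ac\end{pmatrix}.
\end{equation}
Hence the stabilizer of the line $FE$ is $B$. If $p\ne2$, then $\mathfrak g$ or $[\mathfrak g,\mathfrak g]$ is a $G$-stable line. It is nilpotent or semisimple, so $G$ is conjugate into $B$ or $N$.

Let $p=2$. If $1\notin\mathfrak g$, then $A^2=\det(A)1\in\mathfrak g$ forces every $A\in\mathfrak g$ to be nilpotent. So $\mathfrak g$ is conjugate to $FE$, and $G$ is conjugate into $B$. If $1\in\mathfrak g$ and $\dim\mathfrak g=2$, we may assume $\mathfrak g=F1+FE$. Then $G\cap\Gamma_1=B\cap\Gamma_1$, so $G$ lies in $B$ or is of type $\bX$.

Finally, let $\mathfrak g=F1$. The Lie algebra of $G/\mu_2\subset\mathsf{PGL}_2$ meets the trace-zero part of $\mathfrak{pgl}_2$ trivially. If it is zero, then $G=\mu_2\times G(F)$ with $G(F)$ finite. In that case $G$ is conjugate into $B$ or $N$, or is conjugate to some $\hL(q)$. Otherwise it is spanned by the class of an idempotent of rank one, and $G$ is conjugate into $N$.
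\end{proof}

\subsection{The main results}

In the table below, infinite entries of $\Deg(G)$ are to be omitted, and $t^\infty=0$. Lemma \ref{lem:Xshape} will show that the three rows for type $\bX$ cover all cases.

\begin{thm}\label{thm:table}
Every subgroup $G$ of $\SL$ has a generating set with at most three members. We have $\Deg(\SL)=\emptyset$ and $\di(\SL)=\infty$. For proper subgroups, the data are as follows.
\[
\renewcommand{\arraystretch}{1.55}
\begin{array}{c|c|c|c}
G&\Deg(G)&\di(G)&P_G(t)\\\hline
\bA(q,1)&1,\ 2q-1&q-1&\frac{1+t^{2q-1}}{(1-t)(1-t^{2q})}\\
\bA(q,m),\ m\ge2&m,\ 2q,\ 2q+m-2&q-1+\lfloor m/2\rfloor&\frac{1+t^{2q+m-2}}{(1-t^m)(1-t^{2q})}\\
\bD(m)&4,\ m&\lfloor m/2\rfloor&\frac{1+t^{m+2}}{(1-t^4)(1-t^m)}\\
\mathbf T&6&4&\frac{1+t^{12}}{(1-t^6)(1-t^8)}\\
\mathbf O&8&6&\frac{1+t^{18}}{(1-t^8)(1-t^{12})}\\
\mathbf I&12&7&\frac{1+t^{30}}{(1-t^{12})(1-t^{20})}\\
\bL(q)&3q-3&2q-2&\Theta_q\Big(\frac1{(1-t^{q-1})(1-t^{q+1})}\Big)\\
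\hL(q),\ q\ge3&4q-4&3q-3&\Theta_q\Big(\frac{1+t^{2q}}{(1-t^{2q-2})(1-t^{2q+2})}\Big)\\
\bX(q,1)&4,\ 4q&2q&\Theta_2(P_{\bA(q,1)}(t^2))\\
\bX(q,m),\ 3\le m\le2q&2m+2,\ 4q+2,\ 4q+2m-2&2q+m-1&\Theta_2(P_{\bA(q,m)}(t^2))\\
\bX(q,2q+1)&4q+2,\ 8q&4q&\Theta_2(P_{\bA(q,2q+1)}(t^2))\\
\Fr^{-1}(H)&p(d+2)-2,\ d\in\Deg(H)&p(\di(H)+2)-2&\Theta_p(P_H(t^p))
\end{array}
\]
\end{thm}

Sections 2--5 prove this theorem. It has the following consequence for the tower.

\begin{thm}\label{thm:main}
Let $G$ be a subgroup of $\SL$ containing $\mu_2$. Let $\Z_k=\Z_k(G)$ and $P_G=\sum\phi_nt^n$.
\begin{itemize}
\item[\rm(a)] There are at most three elements $b_i\in\Z_{k_i}$ such that every $\Z_k$ is generated by $\e_1,\dots,\e_{k-1}$ and those $b_i$ with $k_i\le k$.
\item[\rm(b)] For $k\ge0$, we have $\Z_{k+1}=\langle\Z_k,\e_k\rangle$ if and only if $2k+2\notin\Deg(G)$.
\item[\rm(c)] For $k\ge1$, we have $\Z_{k+1}=\Z_k\e_k\Z_k$ if and only if $k\ge\di(G)$.
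\item[\rm(d)] $\displaystyle\dim\Z_k=\sum_{j=0}^k\left[\binom{2k}{j}-\binom{2k}{j-1}\right]\phi_{2k-2j}$.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) follows by induction on $k$ from Proposition \ref{prop:tower}, taking for $\mathcal S$ the members of degree $2k$ of a generating set. Part (b) is the same proposition with $\mathcal S=\emptyset$. Part (c) is Proposition \ref{prop:basic}. Part (d) is the definition of $P_G$ applied to $V^{2k}$.
\end{proof}

\begin{remark}
Centralizers commute with field extension, so (b)--(d) hold over every field, with the type of $G$ read over the algebraic closure. They also cover every abstract subgroup of $\mathsf{GL}_2(F)$. One replaces it by the preimage in $\SL$ of the closure of its image in $\mathsf{PGL}_2$, which does not change $\Z_k$.
\end{remark}

\section{The Triangular Subgroups}

Let $G=K\rtimes\mu_m$ be of type $\bA(q,m)$. If $K=U$, then (T2) shows that $P_G=1/(1-t^m)$ and that $\{x^{\ot m}\}$ is a generating set (the empty set if $m=\infty$). This proves Theorem \ref{thm:table} in that case.

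So let $q<\infty$ and $\St=\St_q$. The group $K$ is the kernel of a monic additive polynomial $f$ of degree $q$. Since $\mu_m$ normalizes $K$, every exponent $i$ occurring in $f$ satisfies $2i\equiv2q\pmod m$.

\subsection{Restriction of tilting modules}

Statements like the next lemma are used in \cite{CF,Sh}.

\begin{lemma}\label{lem:res}
\begin{itemize}
\item[\rm(a)] Over $K$, the module $\St$ is the regular representation, with socle $Fx^{q-1}$. The $G$-modules $\St\ot\chi^j$ are indecomposable, projective and injective. Two of them are isomorphic exactly when their indices agree modulo $m$. For a $B$-module $M$, the $G$-module $\St\ot M$ is the direct sum of the $\St\ot\chi^j$ over the weights $j$ of $M$.
\item[\rm(b)] For $n<q-1$, we have $T(n)^K=T(n)^U$, and $T(n)$ has no nonzero $K$-projective summand.
\end{itemize}
\end{lemma}

\begin{proof}
Put $u=y/x$. Then $\nabla(n)$ is the space of polynomials in $u$ of degree at most $n$, with $U$ acting by translation. Hence $\St\cong F[u]/(f)=F[K]$. The rest of (a) follows because $\mu_m$ is linearly reductive.

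For $j<q$, the $K$-module $\nabla(j)$ embeds in $\St$, so $\dim\nabla(j)^K=1$. Therefore $\dim T(n)^K$ is at most the number of $\nabla$-factors of $T(n)$, which is $\dim T(n)^U$. The matrix coefficients of $U$ on $T(n)$ are polynomials of degree at most $n$. They cannot span $F[K]$ when $n<q-1$, so the regular representation is not a summand.
\end{proof}

\begin{prop}\label{prop:Aseries}
The entries $P_G$ and $\di(G)$ of the table are correct for $G$. Moreover, if $n_0=\min(2q,2q+m-2)$, then $\Inv_n(G)$ is fixed by $U$ for $n<n_0$, but not for $n=n_0$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:count} with $G'=U\rtimes\mu_m$. A factor $\nabla(n)$ of $T$ contributes to $\dim(\St\ot T)^G$ the number of multiples of $m$ among
\[q-1-n,\ q+1-n,\ \dots,\ q-1+n.\]
Its contribution to $\dim(\St\ot T)^{G'}$ is the same count, started at $|q-1-n|$. So $c_n$ is the number of pairs $i,j\ge0$ with $i+j=n-q$ and $i-j\equiv1\pmod m$. Hence
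\[\sum c_nt^n=\frac{t^q(t+t^{m-1})}{(1-t^2)(1-t^m)},\qquad
P_G-\frac1{1-t^m}=\frac{t^{2q}+t^{2q+m-2}}{(1-t^m)(1-t^{2q})}.\]
This gives $P_G$ and the assertion about $n_0$.

For the diameter, let $m<\infty$. By (T4), for $n\ge q-1$ the $G$-summands of $T(n)$ are among the $\St\ot\chi^j$ with $|j|\le n-q+1$. Conversely, $\St\ot\chi^j$ occurs in $V^{q-1+|j|}$, and by Lemma \ref{lem:res}(b) no such module occurs in $T(n)$ for $n<q-1$. The last class of $j$ modulo $m$ therefore appears at level $q-1+\lfloor m/2\rfloor$.
\end{proof}

\subsection{Generators}

Let $u$ also denote multiplication by $u$ on $\St=F[u]/(f)$, and put
\[\sigma=1\ot y-u\ot x\in\End(\St)\ot V.\]
This is a tensor of degree $2q-1$. It is $K$-invariant, since $b\in K$ sends $u$ to $u+b$ and $y$ to $y+bx$. It has weight $-1$ for $\mu_m$. All its torus weights are at least $-1$, because reduction modulo $f$ only lowers powers of $u$. Regard $\sigma$ as a map $\St\to\St\ot V$, and let $\sigma_m:\St\to\St\ot V^m$ be its $m$-fold iterate. This is a $G$-invariant tensor of degree $2q+m-2$.

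\begin{thm}\label{thm:A}
A generating set for $G$ is $\{x,\sigma\}$ if $m=1$, and $\{x^{\ot m},\,x\ot\sigma,\,\sigma_m\}$ if $m\ge2$. \textup{(}For $m=\infty$ only $x\ot\sigma$ is kept.\textup{)} The set $\Deg(G)$ is the set of degrees of these tensors. For $n<2q+m-2$, all torus weights in $\Inv_n(G)$ are nonnegative.
\end{thm}

\begin{proof}
The module $\St\ot V$ is the direct sum of the images of the injective maps $1\ot x$ and $\sigma$. Let $n\ge q-1$. By iteration, $(\St\ot V^{n-q+1})^K$ has a basis obtained by applying to $x^{q-1}\in\St$ a sequence of $n-q+1$ such maps. A basis vector that uses $\sigma$ exactly $j$ times is an $\SL$-image of $x^{\ot i}\ot\sigma^{\ot j}$, where $i=n-j$. It has $\mu_m$-weight $i-j$. So $T(n)^G$ is spanned by $\SL$-images of the tensors
\begin{equation}\label{eq:words}
x^{\ot i}\ot\sigma^{\ot j}\qquad\text{with}\quad m\mid i-j\quad\text{and}\quad 2q-2-n\le i-j\le n.
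\end{equation}
For $n<n_0$, Proposition \ref{prop:Aseries} and (T2) show that $T(n)^G$ is spanned by images of the $x^{\ot i}$ with $m\mid i$ and $i\le n$. This settles generation when $m=1$.

Let $m\ge2$ and $n\ge n_0=2q$. A tensor \eqref{eq:words} with $i=j$ is a power of $x\ot\sigma$, up to a permutation. If $i>j$, then $m\le n$, and we use $x^{\ot m}$ as well. If $i<j$, then $2q+m-2\le n$, and we use $\sigma^{\ot m}$ as well. To obtain $\sigma^{\ot m}$, take $\sigma_m\ot(x\ot\sigma)^{\ot m}$ and contract the $m$ copies of $x$ with the $m$ factors $V$ of $\sigma_m$. The result is $\pm1_\St\ot\sigma^{\ot m}$, and we compose $1_\St$ with one copy of $\sigma$. So the stated set is a generating set.

It remains to show that each degree is needed. The degree $n_0$ is needed because all invariants of lower degree are fixed by $U$.

If $n<2q+m-2$, then $i\ge j$ in \eqref{eq:words}, so all torus weights in $\Inv_n(G)$ are nonnegative. The tensor $\sigma_m$ has a nonzero component of weight $-m$, as its coefficient of $y^{\ot m}$ is $1_\St$. Hence $2q+m-2\in\Deg(G)$.

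If $m\le2q$, then $m$ is the degree of the lowest term of $P_G-1$. If $m>2q$, the congruence on the exponents forces $f=u^q$. Then $x\ot\sigma$ is fixed by the torus, and so are all invariants of degree below $m$, but $x^{\ot m}$ is not. In both cases $m\in\Deg(G)$.
\end{proof}

\section{The Dihedral Subgroups}

Let $G=\bD(m)$. The element $w$ interchanges $x$ and $y$ up to sign. For a monomial $v$ in $x,y$ of positive length and of weight divisible by $m$, we have $w^2v=v$. Put $\bar v=v+wv$. Choosing one $v$ from each pair of monomials interchanged by $w$ gives a basis of the invariants of positive degree. This is the basis of \cite[Sec.~3]{BBH}, and it is valid in all characteristics.

Let $\pi\in\Z_2$ fix $x\ot x$ and $y\ot y$ and kill the other two monomials.

\begin{thm}
The tensors $\pi$ and $x^{\ot m}+y^{\ot m}$ \textup{(}the latter omitted if $m=\infty$\textup{)} form a generating set for $G$, and the row $\bD(m)$ of the table is correct.
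\end{thm}

\begin{proof}
We have $\bar v\ot\bar v'=\overline{v\ot v'}+\overline{v\ot wv'}$. Applying $\pi$ or $1-\pi$ to the first letter of $v$ and the first letter of $v'$ isolates $\overline{v\ot v'}$. Up to a permutation, each monomial of weight divisible by $m$ is a product of copies of $x\ot y$, $x^{\ot m}$ and $y^{\ot m}$. Also $\overline{x\ot y}=\Omega$, and below degree $4$ the only invariants are multiples of $1$ and $\Omega$. This proves generation. The degree $m$ is needed because all invariants of lower degree are fixed by the torus.

For $n\ge1$ we have $\dim\Inv_n(G)=\frac12\dim\Inv_n(\mu_m)$. The additive function equal to $1$ on $V^0$ and to $0$ on the other $V^n$ is evaluation of characters at $\sqrt{-1}$, and its series is $1/(1+t^2)$. Thus
\[P_G=\frac12\left(P_{\bA(1,m)}+\frac1{1+t^2}\right)=\frac{1+t^{m+2}}{(1-t^4)(1-t^m)}.\]
In particular $4\in\Deg(G)$.

For $k\ge1$, the module $V^k$ is a direct sum of the modules $W_j=\mathsf{Ind}_{\mu_m}^G\chi^j$, where $j$ runs through $0\le j\le k$ with $j\equiv k\pmod2$. If $j\equiv\pm j'\pmod m$, then $W_j\cong W_{j'}$. Otherwise the two have no common $\mu_m$-weight. Since $m\ge4$, the last new summand appears at level $\lfloor m/2\rfloor$.
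\end{proof}

\section{The Finite Linear and Polyhedral Groups}

\subsection{Series and diameters for $\bL(q)$ and $\hL(q)$}

Let $q=p^r\ge2$, $G=\bL(q)$, $\widehat G=\hL(q)$ and $\St=\St_q$. The equation $\Fr^r(g)=\varepsilon(g)g$ defines a surjective character $\varepsilon:\widehat G\to\mu_2$ with kernel $G$. The identity matrix $\iota:V^{[q]}\to V$ is $G$-linear, and it gives $V^{[q]}\cong V\ot\varepsilon$ over $\widehat G$. The group $\widehat G\cap B$ is of type $\bA(q,2q-2)$, and $\varepsilon=\chi^{q-1}$ on it.

The module $\St$ is simple over $G$ by Steinberg's restriction theorem. It is projective over $G$ and $\widehat G$ by Lemma \ref{lem:res}, because $K=U(\mathbb F_q)$ is a Sylow $p$-subgroup of $G$ and $\mu_2$ is linearly reductive.

\begin{prop}\label{prop:Lseries}
The entries $P_G$, $P_{\widehat G}$, $\di(G)$ and $\di(\widehat G)$ of the table are correct. In particular,
\[P_G=1+t^{3q-3}+\cdots,\qquad P_{\widehat G}=1+t^{4q-4}+\cdots.\]
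\end{prop}

\begin{proof}
For $0<j<q-1$, the line $\nabla(j)^K=Fx^j$ is not fixed by $w$, so $\nabla(j)^G=0$. For $n<q-1$ this gives $\dim T(n)^G\le(T(n):\nabla(0))$, whence $T(n)^G=T(n)^{\SL}$.

Next we count Steinberg multiplicities (compare \cite{KM}). With $z^2=1$, we claim that
\begin{equation}\label{eq:Stmult}
\sum_{n\ge0}\sum_{i=0,1}\dim\Hom_{\widehat G}(\St\ot\varepsilon^i,\nabla(n))\,z^it^n=\frac{t^{q-1}}{(1-zt^{q-1})(1-zt^{q+1})}.
\end{equation}
The form $x^qy-xy^q$ transforms by $\varepsilon$. Let $R_n$ be the degree $n$ part of the quotient of $\mathsf{Sym}\,V$ by this form. For $n<q$ we have $R_n=\nabla(n)$, which contributes only for $n=q-1$ and $i=0$. For $n\ge q$, evaluation on $\mathbb P^1(\mathbb F_q)$ identifies $R_n$ with the module induced from the character $\chi^{-n}$ of $\widehat G\cap B$. Over $\widehat G\cap B$, the module $\St$ has simple top $\chi^{1-q}$. By Frobenius reciprocity, $R_n$ contributes exactly when $n=(q-1)(j+1)$ with $j\equiv i\pmod2$, and then it contributes $1$. So the series for the $R_n$ is $t^{q-1}/(1-zt^{q-1})$. Since $\St$ is projective, \eqref{eq:Stmult} follows.

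Now apply Lemma \ref{lem:count} with $G'=\SL$, noting that $\dim(\St\ot T)^{\SL}=(T:\nabla(q-1))$. Setting $z=1$ in \eqref{eq:Stmult} gives $P_G$, and the coefficient of $z^0$ gives $P_{\widehat G}$.

Over $G$ we have $T(2q-1)=\St\ot V^{[q]}\cong\St\ot V$, so $\di(G)\le2q-2$. The injective hull of the trivial $G$-module is a summand of $\St\ot\St$, hence of $V^{2q-2}$. It does not occur in $T(n)$ for $n<q-1$, by Lemma \ref{lem:res}(b). It does not occur for $q-1\le n<2q-2$ either, since then $T(n)^G=T(n)^{\SL}=0$ by (T3). Thus $\di(G)=2q-2$.

The two series show that $\varepsilon$ first occurs as a submodule of $T(n)$ for $n=3q-3$. As $T(3q-3)$ is injective over $\widehat G$, it contains the injective hull of $\varepsilon$. So $\di(\widehat G)\ge3q-3$.

For the other inequality, $T(3q-2)=T(2q-2)\ot V^{[q]}$ is a $\widehat G$-summand of $\St\ot\St\ot V\ot\varepsilon$. The latter is a sum of modules $T(n)\ot\varepsilon$ with $q-1\le n\le2q-1$. We have $T(2q-1)\ot\varepsilon\cong\St\ot V$. By \eqref{eq:Stmult}, the simple projective module $\St\ot\varepsilon$ is a composition factor of $V^{2q-2}$, hence a summand. So for $n\le2q-2$, the module $T(n)\ot\varepsilon$ is a summand of $V^{n+q-1}$, and $n+q-1\le3q-3$.
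\end{proof}

\subsection{Generators for $\bL(q)$ and $\hL(q)$}

By (T3) we have the following fact.
\begin{equation}\label{eq:socle}
\text{If }q-1\le n\le3q-2,\ \ \lambda<q\ \text{ and }\ L(\lambda)\subseteq T(n),\ \text{ then }\ n=2q-2-\lambda.
\end{equation}

\begin{thm}
The group $\bL(q)$ has a generating set consisting of one tensor of degree $3q-3$. For $q\ge3$, the group $\hL(q)$ has a generating set consisting of one tensor of degree $4q-4$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:Lseries}, all invariants of lower degree are $\SL$-invariant, and in the stated degree the $\SL$-invariants have codimension one. So it suffices to show that the system $Y$ generated by the invariants of that degree contains all invariants.

\emph{The group $G$.} The tensor $1_\St\ot\iota$ is the image of $\iota\in V\ot V^{[q]}$ under the $\SL$-map $V\to\End(\St)\ot V$, $v\mapsto1_\St\ot v$. By (T4) and \eqref{eq:socle}, this map has nonzero components only in summands isomorphic to $T(2q-3)$. So $1_\St\ot\iota$ lies in a sum of copies of $T(2q-3)\ot V^{[q]}=T(3q-3)$, and hence lies in $Y$. It is a bijection from $T(2q-1)=\St\ot V^{[q]}$ to $\St\ot V$. Lemma \ref{lem:sys} with $n=2q-1$ gives $Y=\Inv(G)$.

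\emph{The group $\widehat G$.} The map $\kappa=\iota\ot\iota:(V^2)^{[q]}\to V^2$ is $\widehat G$-linear. Let $\mathsf{pr}:V^2\to\nabla(2)$ be the projection. Since $1_V\ot\Omega$ is split injective, so is $1_\St\ot\Omega$. Hence $\St\ot\nabla(2)$ and its dual $\St\ot\Delta(2)$ are tilting. Put
\[M=\St\ot(V^2)^{[q]},\qquad \alpha=1_\St\ot(\mathsf{pr}\circ\kappa):M\to\St\ot\nabla(2).\]

We claim that $\alpha$ lies in $Y$. It is the image of $\mathsf{pr}\circ\kappa\in\nabla(2)\ot(V^2)^{[q]}$ under the $\SL$-map $\nabla(2)\to\End(\St)\ot\nabla(2)$, $v\mapsto1_\St\ot v$. Consider a nonzero component $\nabla(2)\to T(n)$ of this map, where $q-1\le n\le2q$. If it is injective, then $n=2q-4$ by \eqref{eq:socle}. The corresponding component of $\alpha$ then lies in $T(2q-4)\ot(V^2)^{[q]}$, which has highest weight $4q-4$. If it is not injective, then $p=2$ and it factors through $\omega$. The corresponding component of $\alpha$ is then $\SL$-invariant, because $\omega\circ\kappa=\omega^{[q]}$. This proves the claim.

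If $p$ is odd, then $V^2=\nabla(2)\oplus F$, so the bijection $1_\St\ot\kappa:M\to\St\ot V^2$ lies in $Y$. Since $T(3q-1)$ is a summand of $M$, Lemma \ref{lem:sys} applies with $n=3q-1$.

Now let $p=2$, so that $q\ge4$. The transpose of $\alpha$ is the restriction
\[\beta:\St\ot\Delta(2)\to M\]
of $1_\St\ot\kappa^{-1}$, where $\Delta(2)=\ker\omega\subset V^2$. It lies in $Y$. The composite $\alpha\beta$ is an $\SL$-map that is nonzero on the highest weight space. Therefore $R=T(q+1)$ is a $Y$-summand of $M$.

The map $1_V\ot\omega$ has an $\SL$-linear section. As $M$ has a tensor factor $V^{[q]}$, the map $1_M\ot\omega^{[q]}$ has one too. Composing with the inclusion and projection of $R$ gives a section $s$, lying in $Y$, of
\[1_R\ot\omega^{[q]}:R\ot(V^2)^{[q]}\to R.\]
Since $R$ is a summand of $\St\ot V^2$ and $\beta$ lies in $Y$, the restriction $\beta_R$ of $1_R\ot\kappa^{-1}$ to $R\ot\Delta(2)$ also lies in $Y$. Its image is the kernel of $1_R\ot\omega^{[q]}$. Hence
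\[(\beta_R,s):(R\ot\Delta(2))\oplus R\to R\ot(V^2)^{[q]}\]
is a bijection between tilting modules that lies in $Y$. The source has highest weight $q+3$, and the target has $T(3q+1)$ as a summand. As $3q\le4q-4$, Lemma \ref{lem:sys} applies with $n=3q+1$.
\end{proof}

\subsection{The binary polyhedral groups}

\begin{prop}
The rows $\mathbf T,\mathbf O,\mathbf I$ of the table are correct, and each of these groups has a generating set with one member.
\end{prop}

\begin{proof}
The series in the table are the classical Molien series \cite{Ko}. Their first nonconstant coefficient is $1$, so the second assertion follows from the first.

Suppose that $p$ does not divide $|G|$. Then the characters, the series and the McKay graph are those over $\mathbb C$, and the argument of \cite{BBH} applies as follows. The quotient $\Z_k/\Z_{k-1}\e_{k-1}\Z_{k-1}$ has a basis of idempotents indexed by the nodes at distance $k$ from the affine node. The idempotent of a node at distance $k-1$ maps to the sum of the idempotents of its neighbors at distance $k$. So a new generator is needed only one step beyond the branch node, that is, for $k=3,4,6$ respectively.

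The remaining case is $G=\mathbf I$ with $p=3$. By Lemma \ref{lem:res}, $\St_3$ is projective over $G$, so every $T(n)$ with $n\ge2$ is projective. Let $\rho_n$ be the character of $\mathsf{Sym}^n\mathbb C^2$ on $\mathbf I\subset\mathsf{SU}_2$. For $n\ge2$, the formal character of $T(n)$ is divisible by that of $\St_3$, so it vanishes on the elements of order $3$ and $6$. Its restriction to $\mathbf I\subset\mathsf{SU}_2$ is therefore the ordinary character of the projective module $T(n)$. It follows that $\dim T(n)^G$ is the multiplicity of $\rho_0$ in this character. This also holds for $n=0,1$. Thus $P_G$ is the Molien series, and $\min\Deg(G)=12$.

By (T3), the modules $T(6),T(7),T(8),T(14)$ have characters
\[\rho_6+\rho_4,\qquad\rho_7+\rho_3,\qquad\rho_8,\qquad\rho_{14}+\rho_2.\]
The $\widehat{\mathsf E}_8$ diagram gives $\rho_6=\xi_4+\xi_3$, $\rho_7=\rho_5+\xi_2$ and $\rho_8=\rho_4+\xi_4$. Here $\xi_i$ is irreducible of degree $i$ and different from $\rho_0,\dots,\rho_5$.

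The character $\xi_3$ has defect zero, so $T(8)$ is a $G$-summand of $T(6)$. The character $\xi_2$ occurs first in $T(7)$, so $T(7)$ has a projective summand that does not occur earlier. Hence $\di(G)=7$. By Propositions \ref{prop:tower} and \ref{prop:basic}, $\Deg(G)\subseteq\{12,14\}$. Finally, $T(14)^G=0$ because $P_G$ has no term $t^2$ or $t^{14}$. So $14\notin\Deg(G)$.
\end{proof}

\section{The Frobenius Preimages and the Groups of Type $\bX$}

\subsection{Frobenius preimages}

Let $p>0$, $G=\Fr^{-1}(H)$ and $\St=\St_p$. For $v\in V^j$, put
\[\hat v=1_\St\ot v\in\End(\St)\ot(V^j)^{[p]}.\]
Since $\St\ot V^{[p]}=T(2p-1)$ is a summand of $\St\ot V^p$, we may regard $\hat v$ as a tensor of degree $2p-2+pj$.

\begin{thm}\label{thm:Fr}
If $\mathcal B$ is a generating set for $H$, then $\{\hat b:b\in\mathcal B\}$ is a generating set for $G$. The last row of the table is correct.
\end{thm}

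\begin{proof}
By (T3), $T(n)^{\Gamma_1}=0$ unless $n=0$ or $n=2p-2+pj$. In the second case, $T(n)^{\Gamma_1}=T(j)^{[p]}$, and $T(n)$ is a summand of $\End(\St)\ot(V^j)^{[p]}$. Because $\St$ is simple over $\Gamma_1$, the $G$-invariants of the latter module are the $\hat v$ with $v\in\Inv_j(H)$.

If $Y$ is a system, then so is $\{v:\hat v\in Y\}$. Indeed, $\widehat{v\ot v'}$ is obtained from $\hat v\ot\hat v'$ by multiplying in $\End(\St)$, and $\SL$-maps applied to $v$ induce $\SL$-maps applied to $\hat v$. This proves the first assertion, and it shows that $\Deg(G)\subseteq\{2p-2+pd:d\in\Deg(H)\}$.

Conversely, let $d\in\Deg(H)$ and $Y'=\sys(\Inv_{<d}(H))$. Let $Y$ be spanned by the $\SL$-invariants and the $\SL$-images of the $\hat v$ with $v\in Y'$. This is a system, since $\hat v\ot\hat v'$ is an $\SL$-image of $\widehat{v\ot v'}$. It contains all $G$-invariants of degree less than $2p-2+pd$. On $\Gamma_1$-invariants, an $\SL$-map
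\[\End(\St)\ot(V^i)^{[p]}\to\End(\St)\ot(V^j)^{[p]}\]
induces an $\SL$-map $V^i\to V^j$. So $\hat v\in Y$ implies $v\in Y'$. Hence $2p-2+pd\in\Deg(G)$.

For $T$ tilting, (T3) gives $\Hom_{\Gamma_1}(\St,T)=T'^{\,[p]}$, where $T'$ is tilting and $(T':\nabla(j))=(T:\nabla(p-1+pj))$. So Lemma \ref{lem:count} applies with $q=p$, $G'=\SL$ and $\sum c_nt^n=t^{p-1}(P_H(t^p)-1)$. This gives $P_G$.

If $H$ is infinite, both diameters are infinite. Otherwise, $T(2p-1+pj)=\St\ot T(j+1)^{[p]}$ is a $G$-summand of a sum of lower tilting modules whenever $j\ge\di(H)$. So $\di(G)\le2p-2+p\,\di(H)$.

Suppose that $T(2p-2+pj)$ is a $G$-summand of a sum of lower tilting modules. Then $j\ne0$, because $T(2p-2)$ is the $\Gamma_1$-injective hull of $F$, and $T(0)$ is the only lower $T(n)$ with $\Gamma_1$-invariants. Taking $\Gamma_1$-invariants shows that $T(j)$ is an $H$-summand of a sum of lower tilting modules. So $j>\di(H)$, which gives the reverse inequality.
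\end{proof}

\subsection{The groups of type $\bX$}

Let $p=2$, and let $G$ be of type $\bX(q,m)$. Since $G$ normalizes $F1+FE$, equation \eqref{eq:conj} shows that $c^2=0$ on $G$. So $H=\Fr(G)$ lies in $B$. After conjugating by an element of $B(F)$, we may assume $H=K'\rtimes\mu_{m'}$. Put $H_0=\Fr(G\cap B)$.

The function $\zeta=c/a$ on $G$ is nonzero and has square zero. It satisfies $\zeta(gg')=\zeta(g)+a(g)^{-2}\zeta(g')$. It therefore descends to $H=G/(B\cap\Gamma_1)$, where
\begin{equation}\label{eq:cocycle}
\zeta(hh')=\zeta(h)+\chi(h)^{-1}\zeta(h').
\end{equation}
Its zero scheme in $H$ is $H_0$. The quotient $H/H_0=G/(G\cap B)$ is the $G$-orbit of the line $Fx$ in $\mathbb P^1$, which is $\mathsf{Spec}\,F[\zeta]/(\zeta^2)$.

\begin{lemma}\label{lem:Xshape}
Either $m=1$ and $K'$ has order $q\le\infty$, or $q<\infty$, $m\mid2q+1$ and $K'$ has order $2q$.
\end{lemma}

\begin{proof}
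On $K'$, the function $\zeta$ is an additive polynomial $\varphi$. By \eqref{eq:cocycle}, $\varphi(t^2b)=t^{-1}\varphi(b)$ for $t\in\mu_{m'}$ and $b\in K'$. On the linearly reductive group $\mu_{m'}$, it is a coboundary $\beta(1-\chi^{-1})$ with $\beta\in F$.

If $\zeta\ne0$ on $\mu_{m'}$, then $\zeta^2=0$ forces $m'=2$. So $\varphi(b)=t^{-1}\varphi(b)$, whence $\varphi=0$ and $H_0=K'$.

Otherwise $\varphi\ne0$ and $\varphi^2=0$ on $K'$. So $K'$ is finite, say $K'=\ker f$, and we may take $\deg\varphi<\deg f$. Both degrees are powers of $2$ and $f$ divides $\varphi^2$, so $f$ is a scalar multiple of $\varphi^2$. Here $H_0=\ker\varphi\rtimes\mu_{m'}$, so $q=\deg\varphi$ and $m=m'$. Comparing leading coefficients gives $t^{2q}=t^{-1}$ on $\mu_m$.
\end{proof}

\begin{lemma}\label{lem:Xinv}
Let $M$ be an $\SL$-module. For $v\in M^{H_0}$ there is a unique $v'\in M$ with $hv=v+\zeta(h)v'$ for all $h\in H$, and it satisfies $hv'=\chi(h)^{-1}v'$. The map
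\[v\mapsto\tilde v=1\ot v+E\ot v'\]
is a bijection from $M^{H_0}$ to $(\End(V)\ot M^{[2]})^G$.
\end{lemma}

\begin{proof}
The orbit map of $v$ factors through $H/H_0=\mathsf{Spec}\,F[\zeta]/(\zeta^2)$. This gives $v'$, and \eqref{eq:cocycle} gives its transformation rule.

The group $B\cap\Gamma_1$ acts trivially on $M^{[2]}$, and its invariants in $\End(V)$ are spanned by $1$ and $E$. By \eqref{eq:conj}, an element $g\in G$ with $\Fr(g)=h$ sends $E$ to $\chi(h)(E+\zeta(h)1)$. So $1\ot v+E\ot v'$ is $G$-invariant exactly when the two equations for $hv$ and $hv'$ hold.
\end{proof}

\begin{thm}
The group $G$ has a generating set with at most three members, and the rows $\bX$ of the table are correct.
\end{thm}

\begin{proof}
By (T3), $T(2j+2)=\End(V)\ot T(j)^{[2]}$, and there are no invariants of odd degree. So Lemma \ref{lem:Xinv} shows that $G$ has the same series as $\Fr^{-1}(H_0)$.

If $Y\subseteq\Inv(G)$ is a system, then so is $\{v:\tilde v\in Y\}$. Indeed, since $E^2=0$, multiplying in $\End(V)$ sends $\tilde v_1\ot\tilde v_2$ to $\widetilde{v_1\ot v_2}$. Hence $b\mapsto\tilde b$ carries the generating set of Theorem \ref{thm:A} for $H_0$ to a generating set for $G$, and it changes degrees by $d\mapsto2d+2$. The smallest of these degrees is needed, by the formula for $P_G$. This finishes the case $q=\infty$, so let $q<\infty$.

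Proposition \ref{prop:Aseries}, applied to $K'$, shows that
\begin{equation}\label{eq:KU}
\text{every $K'$-invariant tensor of degree at most $2|K'|-2$ is fixed by $U$.}
\end{equation}
Note that $v'$ is always $K'$-invariant. Let $n_0$ be as in Proposition \ref{prop:Aseries} for $H_0$. If $v$ has degree less than $n_0$, then $v$ is fixed by $U$. By \eqref{eq:KU} and Lemma \ref{lem:Xshape}, so is $v'$, and hence so is $\tilde v$. This fails for some $v$ of degree $n_0$. Thus $2n_0+2\in\Deg(G)$, which determines $\Deg(G)$ when $m=1$.

Let $m\ge3$, and let $v$ have degree less than $2q+m-2$, hence at most $4q-2$. Its torus weights are nonnegative by Theorem \ref{thm:A}, and those of $v'$ are nonnegative by \eqref{eq:KU} and (T2). So the same holds for $\tilde v$. As $\tilde\sigma_m$ has a component of negative weight, $4q+2m-2\in\Deg(G)$. If $m\le2q$, the remaining degree $2m+2$ is the smallest one, so $\Deg(G)$ is as stated.

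Let $m=2q+1$. We show that the generator $\widetilde{x^{\ot m}}=1\ot x^{\ot m}$ is redundant. Take $v=x\ot\sigma\in V^{2q}$. By Proposition \ref{prop:Aseries} and Theorem \ref{thm:A}, it is not fixed by $U$. By \eqref{eq:KU} it is not fixed by $K'$, so $v'\ne0$. The tensor $v'$ is fixed by $U$ and has $\mu_m$-weight $-1\equiv2q$. Its torus weights lie between $0$ and $2q$, so it is a nonzero multiple of $x^{\ot2q}$.

Now $\sys(\tilde v)$ contains, with the factors suitably ordered,
\[\tilde v\ot1_V+1_V\ot\tilde v=(E\ot1+1\ot E)\ot v'.\]
The operator $E\ot1+1\ot E$ is nonzero, has weight $2$, and commutes with $\mathfrak{sl}_2$. We have $V^4\cong\End(V)\ot(V\oplus F\oplus F)^{[2]}$, and the $\Gamma_1$-invariants of weight $2$ in this module are the multiples of $1\ot x$. Hence $1\ot x^{\ot m}$ lies in $\sys(\tilde v)$, and $\Deg(G)=\{4q+2,8q\}$.

In all cases $4q+2m-2\in\Deg(G)$. So $\di(G)\ge2q+m-1$ by Propositions \ref{prop:tower} and \ref{prop:basic}. Lemma \ref{lem:Xinv} gives bijections
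\[\Hom_{H_0}(M,M')\to\Hom_G(V\ot M^{[2]},V\ot M'^{\,[2]}),\]
and they respect composition. For $j=\di(H_0)+1=q+(m-1)/2$, it follows that $T(2j+1)=V\ot T(j)^{[2]}$ is a $G$-summand of a sum of lower tilting modules. Thus $\di(G)\le2j=2q+m-1$.
\end{proof}

Together with Proposition \ref{prop:list}, this completes the proof of Theorem \ref{thm:table}.

\section{Levels and Dimensions}

Call $k\ge1$ an \emph{exceptional level} of $G$ if $\Z_k\ne\langle\Z_{k-1},\e_{k-1}\rangle$. By Theorem \ref{thm:main}, the exceptional levels are the halves of the elements of $\Deg(\mu_2G)$.

\begin{cor}
The largest number of exceptional levels of a subgroup of $\SL$ is two if $p=0$, and three if $p>0$. In both cases it is attained by an ordinary finite group.
\end{cor}

\begin{proof}
If $p=0$, only the types $\bA(1,m)$, $\bA(\infty,m)$, $\bD(m)$, $\mathbf T$, $\mathbf O$ and $\mathbf I$ occur among proper subgroups. Each has at most two exceptional levels, and $\bD(6)$ has two.

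If $p$ is odd, the group $U(\mathbb F_p)\rtimes\mu_4$ has type $\bA(p,4)$, and its exceptional levels are $2,p,p+1$. If $p=2$, let $G=U(\mathbb F_4)\rtimes\mu_3$, which is the alternating group on four letters. Then $\mu_2G$ has type $\bA(4,6)$, and the exceptional levels are $3,4,6$.
\end{proof}

\begin{examples}
\begin{itemize}
\item The group $U(\mathbb F_p)\rtimes\mu_4$ is binary dihedral of order $4p$, and it has the same series as $\bD(2p)$. So its centralizer algebras have the dimensions found in \cite{BBH} over $\mathbb C$, although the tower needs one more generator.
\item Type $\bA(4,6)$ has the same series as $\mathbf T$. So for the alternating group above, in characteristic $2$, we have $\dim\Z_k=(4^k+8)/12$ for $k\ge1$, as in \cite[Sec.~4.3]{BBH}. More generally, the series of every finite triangular group has Kostant's form $(1+t^{a+b-2})/((1-t^a)(1-t^b))$ with $ab=2|G|$; see \cite{Ko}.
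\item For $G=\SL(\mathbb F_q)$ in defining characteristic, $\Z_k(G)$ equals the Temperley--Lieb algebra exactly when $k<3(q-1)/2$ if $q$ is odd, and exactly when $k<2q-2$ if $q$ is even. For every $q\ge3$, a single further element generates the rest of the tower. For $q=3$ and $q=5$, the series $P_G$ is that of $\mathbf T$ and of $\mathbf I$ respectively.
\end{itemize}
\end{examples}

\end{document}
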